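\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Stability of relations under norm restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a regular value theorem for relations in $C^*$-algebras: a stable relation remains stable after polynomial inequalities are added to it, provided that no solution in a von Neumann factor carries a Lagrange multiplier. It follows that any finite system of norm restrictions on rational functions of one element that defines a universal $C^*$-algebra is stable for almost all bounds. For self-adjoint algebraic elements with a restriction on the norm of their sum, we determine the stable bounds up to a countable set, and the unstable ones can fill an interval. For one algebraic element, every family of norm restrictions, finite or not, is stable. Consequently, if $T$ is polynomially compact, then there is one compact operator $K$ with $\|q(T+K)\|=\|q(T)\|_e$ for all polynomials $q$.
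\end{abstract}

\maketitle

\section*{Introduction}

A lifting problem asks whether elements of a quotient $C^*$-algebra that satisfy certain conditions have preimages satisfying the same conditions. When the conditions are polynomial equations and inequalities, the problem can be phrased in terms of the universal $C^*$-algebra which they define \cite{Blackadar}, \cite{Loring}.

Throughout, $C^*$-algebras and $*$-homomorphisms are unital. Let $I_1\subseteq I_2\subseteq\ldots$ be ideals of a $C^*$-algebra $A$ and let $I=\overline{\bigcup I_N}$. An endomorphism $\Phi$ of a separable $C^*$-algebra $B$ is {\it semiprojective} if, for every such chain and every $*$-homomorphism $\varphi:B\to A/I$, the diagram
$$\xymatrix{ & & A/I_N \ar[d] \\ B\ar[r]_{\Phi}\ar@{-->}[rru] & B\ar[r]_{\varphi} & A/I}$$
can be completed for some $N$. The algebra $B$ is {\it semiprojective} if its identity map is. It is {\it weakly semiprojective} if every $*$-homomorphism $B\to\prod A_k/\bigoplus A_k$ lifts to $\prod_{k\ge N}A_k$ for some $N$.

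A relation is {\it stable} if each of its solutions in $A/I$ lifts to a solution in some $A/I_N$. It is {\it liftable} if solutions lift from arbitrary quotients. A relation with bounded solutions is stable exactly when its universal $C^*$-algebra is semiprojective.

Shulman \cite{Shulman} raised the following question.

\medskip

{\it If norm restrictions are added to a stable relation, is the result still stable?}

\medskip

\noindent The known positive answers concern special relations. Nilpotent contractions lift \cite{nilpotents}. The relation $p(x)=0$ is stable by Hadwin's work \cite{Don}. It remains stable together with $\|x\|\le C$; this was shown in \cite{Shulman} for two classes of polynomials and by Loring and Shulman \cite{LSalg} for all of them. Norm restrictions on homogeneous polynomials were lifted in \cite{LSsemi}. The last result rests on multiplying the generators by $1-e$, with $e$ taken from a quasicentral approximate unit, and this is not available without homogeneity.

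Here we give a criterion that applies to arbitrary polynomial inequalities $f(x)\le0$. Call a solution $x$ on a Hilbert space {\it critical} if some nonzero vector $\xi\in\ker f(x)$ makes $\langle f(x)\xi,\xi\rangle$ stationary under the admissible variations of $x$ inside the von Neumann algebra $W^*(x)$. (The precise definition is in Section 1.) Our main result, Theorem \ref{regular}, says:

\medskip

{\it if no critical solution generates a factor, then the universal $C^*$-algebra is semiprojective.}

\medskip

\noindent So a lifting problem over all $C^*$-algebras is reduced to a first order condition in factors. This is a noncommutative form of the fact that a sublevel set at a regular value is a neighborhood retract. The condition is modelled on the constraint qualifications of Mangasarian and Fromovitz \cite{MF} and Robinson \cite{Robinson}.

It is then natural to ask whether Sard's theorem holds, that is, whether almost all bounds give stable relations. In one variable it does: for rational functions $r_j$, the relation $\|r_j(x)\|\le c_j$, $j=1,\ldots,m$, is stable for almost all $(c_1,\ldots,c_m)$ (Theorem \ref{Sard}). The proof gives an explicit sufficient condition on the bounds. It also produces new liftable relations (Corollary \ref{liftable}).

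For several algebraic elements Sard's theorem fails. Let $h_1,\ldots,h_n$ be self-adjoint with spectra in prescribed finite sets. Apart from countably many $c$, the restriction $\|h_1+\ldots+h_n\|\le c$ is stable if and only if $h_1+\ldots+h_n=\pm c$ has no solution in a $C^*$-algebra with a trace (Theorem \ref{sums}). For $n\ge4$ projections the unstable bounds are, up to a discrete set,
$$\frac{n-\sqrt{n^2-4n}}2\;\le\; c\;\le\;\frac{n+\sqrt{n^2-4n}}2 .$$

For a single algebraic element there are no exceptions. Every family of restrictions $\|q_i(x)\|\le c_i$, finite or infinite, keeps the relation $p(x)=0$ stable (Theorem \ref{algebraic}).

This last result applies to a question of Olsen \cite{OlsenPerturb}: given $T\in B(H)$, is there one compact operator $K$ such that $\|q(T+K)\|=\|q(T)\|_e$ for all polynomials $q$? Here $\|\cdot\|_e$ is the essential norm. For partial results see \cite{Akemann}, \cite{LSradius}, \cite{SmithWard} and the references there. If $p(T)$ is compact, Olsen \cite{OlsenAlg} found a $K$ that serves $q=p$, and \cite{Shulman}, \cite{LSalg} found one that serves $q=p$ and $q(z)=z$ together. We show that one $K$ serves all $q$ (Theorem \ref{Calkin}).

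The criterion of Theorem \ref{regular} is sufficient for stability but not necessary (Remark \ref{converse}). We do not decide the null set of bounds left out of Theorem \ref{Sard}, nor the countable set left out of Theorem \ref{sums}.

\section{Preliminary results and constructions}

For a chain of ideals as above and $a\in A/I_N$, we write $\dot a$ for the image of $a$ in $A/I$. If $\dot a=0$, then the norm of the image of $a$ in $A/I_{N'}$ tends to $0$ as $N'\to\infty$. Applying this to $(a+\delta)_+$ gives the following observation.

\medskip

$(*)$ {\it If $a=a^*$ and $\dot a\le-\delta<0$, then $a\le0$ after $N$ is increased. One $N$ suffices for a compact set of such elements $a$.}

\medskip

We write $a<0$ if $a\le-\delta$ for some $\delta>0$. Homotopies of $*$-homomorphisms are continuous in the point-norm topology.

By $(*)$, strict inequalities are easy to lift. Our first goal is to pass from strict inequalities to non-strict ones. The use of a quasicentral approximate unit as a homotopy parameter in the next lemma is a known device from the theory of extensions and asymptotic morphisms; see \cite{MT}, \cite{ShulmanHomotopy}.

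\begin{lemma}\label{improve}
Let $\Phi$ be a semiprojective endomorphism of a separable $C^*$-algebra $B$, and let $q:E\to Q$ be a surjective $*$-homomorphism. Let $\varphi_s:B\to Q$, $0\le s\le1$, be a homotopy, and let $\psi:B\to E$ be a lift of $\varphi_0$. Then there are lifts $\psi_n:B\to E$ of $\varphi_1\Phi$ such that, for all $b\in B$,
$$\limsup_n\|\psi_n(b)-\psi(b)\|\le\|\Phi(b)-b\|+\sup_s\|\varphi_s(b)-\varphi_0(b)\|.$$
\end{lemma}

\begin{proof}
Passing to subalgebras, we may assume that $E$ is separable. Let $(e_n)$ be a quasicentral approximate unit for $J=\ker q$. Put
$$\mathcal E=\{(a_n)\in\ell^\infty(E)\;|\;q(a_n)\text{ does not depend on }n\}.$$
The norm in $\mathcal E/c_0(J)$ is $\limsup\|a_n\|$, and $q$ induces a map $\bar q:\mathcal E/c_0(J)\to Q$. We regard $E$ as the subalgebra of constant sequences.

The class $e$ of $(e_n)$ commutes with $E$ and acts as a unit on $J$. Hence $g\otimes a\mapsto g(1-e)a$ defines a $*$-homomorphism $C([0,1],E)\to\mathcal E/c_0(J)$ that vanishes on $C_0((0,1],J)$. It therefore induces a $*$-homomorphism $\theta$ on the quotient
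$$Z=\{(a,h)\in E\oplus C([0,1],Q)\;|\;q(a)=h(0)\}.$$
We have $\bar q\theta(a,h)=h(1)$, and $\theta(a,h)=a$ when $h$ is constant. Define $\Psi(b)=\theta(\psi(b),\,s\mapsto\varphi_s(b))$. Then $\bar q\Psi=\varphi_1$ and
$$\|\Psi(b)-\psi(b)\|\le\sup_s\|\varphi_s(b)-\varphi_0(b)\|.$$

The ideal $c_0(J)$ is the closed union of the ideals $\bigoplus_{n\le N}J$. So $\Psi\Phi$ lifts to $\mathcal E/\bigoplus_{n\le N}J$ for some $N$. This algebra consists of the bounded sequences $(a_n)_{n>N}$ with $q(a_n)$ constant. The coordinates $\psi_n$, $n>N$, of the lift satisfy $q\psi_n=\varphi_1\Phi$ and
$$\limsup_n\|\psi_n(b)-\psi(b)\|=\|\Psi\Phi(b)-\psi(b)\|.$$
The estimate follows.
\end{proof}

Part (i) of the next theorem is an analogue of Hanner's characterization of absolute neighborhood retracts by small homotopy dominations \cite{Hanner}. Once (i) is known, part (ii) is Blackadar's homotopy lifting theorem \cite{BlackadarHLT}, but the same argument gives both.

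\begin{theorem}\label{Hanner}
Let $\Phi_t$, $0\le t\le t_0$, be a homotopy of endomorphisms of a separable $C^*$-algebra $B$. Suppose that $\Phi_0$ is the identity and that $\Phi_t$ is semiprojective for each $t>0$. Then

{\rm(i)} $B$ is semiprojective;

{\rm(ii)} a $*$-homomorphism from $B$ to a quotient lifts whenever it is homotopic to one that lifts.
\end{theorem}

\begin{proof}
Let $b_1,b_2,\ldots$ be dense in $B$. Choose $t_k\downarrow0$ so that $\|\Phi_t(b_i)-b_i\|\le2^{-k}$ for $t\le t_k$ and $i\le k$.

Let $q:E\to Q$ be surjective, let $\varphi:B\to Q$, and suppose that $\varphi\Phi_{t_1}$ has a lift $\psi_1$. Given a lift $\psi_k$ of $\varphi\Phi_{t_k}$, apply Lemma \ref{improve} with $\varphi_s=\varphi\Phi_{(1-s)t_k}$ and $\Phi=\Phi_{t_{k+1}}$. We obtain a lift $\psi_{k+1}$ of $\varphi\Phi_{t_{k+1}}$ with
$$\|\psi_{k+1}(b_i)-\psi_k(b_i)\|\le4\cdot2^{-k},\qquad i\le k.$$
The $*$-homomorphisms $\psi_k$ converge pointwise to a lift of $\varphi$.

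It remains to find $\psi_1$. In (i) it exists with $E=A/I_N$, because $\Phi_{t_1}$ is semiprojective. In (ii) it is provided by Lemma \ref{improve}.
\end{proof}

We now describe the relations to be studied. Fix a set of $*$-polynomial equations in $x=(x_1,\ldots,x_n)$, and let $X(A)\subseteq A^n$ be its set of solutions in $A$.

Let $y=(y_1,\ldots,y_k)$ be further variables. Let $v(x,y)$ be an $n$-tuple of $*$-polynomials, each monomial of which contains exactly one of the letters $y_i,y_i^*$. We call $v$ a {\it variation} of the equations if, for all $A$, $x\in X(A)$ and $y\in A^k$, there is a continuous curve $x(t)\in X(A)$, $0\le t\le t_0$, with $x(0)=x$ and $x'(0)=v(x,y)$. The basic examples are these.

\begin{itemize}
\item If there are no equations, $v=y$.
\item If the equations do not involve adjoints, $v_j=[y,x_j]$. The curve is $e^{ty}x_je^{-ty}$.
\item If each equation involves only one variable, $v_j=i[y_j+y_j^*,x_j]$. The curve conjugates each variable by its own unitary.
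\end{itemize}

Next let $f$ be a self-adjoint $l\times l$ matrix of $*$-polynomials, and consider the relation
\begin{equation}\label{rel}
x\in X,\qquad f(x)\le0.
\end{equation}
Any finite system of norm restrictions has this form, since $\|p(x)\|\le c$ means $p(x)^*p(x)-c^2\le0$. We assume that the solutions of (\ref{rel}) are bounded, and denote its universal $C^*$-algebra by $B$. (If there are no solutions, all statements about $B$ are trivial.) For a fixed variation $v$ put
$$f'(x;y)=\frac{d}{dt}\Big|_{t=0}f(x+t\,v(x,y)).$$
This is self-adjoint and real linear in $y$.

A solution $x$ of (\ref{rel}) on a Hilbert space $H$ is {\it critical} if there is a nonzero $\xi\in H^l$ such that
\begin{equation}\label{critical}
f(x)\xi=0,\qquad\langle f'(x;y)\xi,\xi\rangle=0\quad\text{for all }y\in W^*(x)^k.
\end{equation}

\begin{lemma}\label{alternative}
Let $x$ be the generating tuple of $B$. Exactly one of the following holds.

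{\rm(a)} There is $y\in B^k$ such that $f(x)+f'(x;y)<0$.

{\rm(b)} There is a critical solution that generates a factor.

\noindent In case {\rm(a)} there are no critical solutions at all.
\end{lemma}

\begin{proof}
Every solution on a Hilbert space is the image of $x$ under a representation of $B$. So (a) is incompatible with (\ref{critical}).

Suppose that (a) fails. Then the affine space $\{f(x)+f'(x;y)\;|\;y\in B^k\}$ misses the open convex cone $\{a<0\}$ in $M_l(B)_{sa}$. By the Hahn--Banach theorem, some state $\omega$ of $M_l(B)$ is nonnegative on this affine space. Since $f(x)\le0$, this means that
\begin{equation}\label{multiplier}
\omega(f(x))=0,\qquad\omega(f'(x;y))=0\quad\text{for all }y\in B^k.
\end{equation}
The states satisfying (\ref{multiplier}) form a weak$^*$ compact convex set, and we take $\omega$ to be an extreme point of it.

The GNS representation of $\omega$ has the form $\mathrm{id}_{M_l}\otimes\pi$, with a cyclic vector $\xi\in H^l$. Put $M=\pi(B)''$. From $f(x)\le0$ we get $f(\pi(x))\xi=0$. The map $y\mapsto f'(\pi(x);y)$ is weakly continuous, so (\ref{critical}) holds.

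Let $z$ be a central projection of $M$. Then $f'(\pi(x);zy)=zf'(\pi(x);y)$. Hence the vector functionals of $z\xi$ and $(1-z)\xi$ both satisfy (\ref{multiplier}), and their sum is $\omega$. By extremality the first is a multiple of $\omega$. Since $\xi$ is cyclic, $z$ is a scalar. Thus $M$ is a factor.
\end{proof}

The last lemma of this section will identify the critical solutions in one variable.

\begin{lemma}\label{commuting}
Let $M=W^*(x)$ be a factor generated by one operator $x$, and let $a_1,\ldots,a_m\in M$ be contractions commuting with $x$. Suppose that vectors $\xi_1,\ldots,\xi_m$ satisfy $a_j^*a_j\xi_j=\xi_j$ and
\begin{equation}\label{balance}
\sum_j\|wa_j\xi_j\|^2=\sum_j\|w\xi_j\|^2\qquad\text{for all }w\in M.
\end{equation}
If $\xi_j\ne0$, then $a_j$ is a scalar of modulus $1$.
\end{lemma}

\begin{proof}
Recall that a contraction $a$ satisfies $\|a\eta\|=\|\eta\|$ only if $a^*a\eta=\eta$. We prove, by induction on the length of a word $w$ in $x$ and $x^*$, that for all $j$
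\begin{equation}\label{induction}
a_jw\xi_j=wa_j\xi_j,\qquad a_j^*a_jw\xi_j=w\xi_j.
\end{equation}
This holds for $w=1$. Assume it for $w$.

Consider first the word $xw$. We have $a_jxw\xi_j=xwa_j\xi_j$, so $\|xwa_j\xi_j\|\le\|xw\xi_j\|$ for each $j$. By (\ref{balance}) all these inequalities are equalities. This gives (\ref{induction}) for $xw$.

Now consider $x^*w$, and put $\eta_j=x^*wa_j\xi_j$. Then
$$x^*w\xi_j=x^*a_j^*a_jw\xi_j=a_j^*\eta_j,$$
so $\|x^*w\xi_j\|\le\|\eta_j\|$ for each $j$. Again (\ref{balance}) forces equality, whence $a_ja_j^*\eta_j=\eta_j$. Thus $a_jx^*w\xi_j=\eta_j$ and $a_j^*a_jx^*w\xi_j=x^*w\xi_j$. This is (\ref{induction}) for $x^*w$.

By (\ref{induction}), the restriction of $a_j$ to $\overline{M\xi_j}$ is an isometry commuting with $x$ and $x^*$. A factor acts faithfully on each nonzero invariant subspace. So if $\xi_j\ne0$, then $a_j$ is a central isometry of $M$.
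\end{proof}

\section{Main results}

\begin{theorem}\label{regular}
Suppose that the equations defining $X$ are stable. If, for some variation, no critical solution of {\rm(\ref{rel})} generates a factor, then the universal $C^*$-algebra $B$ of {\rm(\ref{rel})} is semiprojective.

Moreover, $B$ satisfies the hypothesis of Theorem \ref{Hanner}, with $f(\Phi_t(x))<0$ for $t>0$.
\end{theorem}

\begin{proof}
By Lemma \ref{alternative} there are $y\in B^k$ and $\delta>0$ with $f(x)+f'(x;y)\le-2\delta$. Let $x(t)\in X(B)$ be a curve with $x(0)=x$ and $x'(0)=v(x,y)$. For all small $t>0$,
$$f(x(t))=(1-t)f(x)+t\big(f(x)+f'(x;y)\big)+o(t)\le-t\delta.$$
So $x(t)$ is a solution of (\ref{rel}). It defines an endomorphism $\Phi_t$ of $B$, which depends continuously on $t$, and $\Phi_0$ is the identity.

Fix a small $t>0$ and let $\varphi:B\to A/I$. Since the equations are stable, $\varphi(x(t))$ lifts to some $\tilde x\in X(A/I_N)$. By $(*)$, applied in $M_l(A)$, we have $f(\tilde x)\le0$ after increasing $N$. Then $\tilde x$ defines a lift of $\varphi\Phi_t$. Thus $\Phi_t$ is semiprojective, and Theorem \ref{Hanner} applies.
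\end{proof}

\begin{remark}\label{converse}
When there are no equations and $v=y$, the hypothesis of Theorem \ref{regular} is equivalent to a quantitative property: there is $C$ such that, for all small $\delta>0$, every solution lies within $C\delta$ of a tuple $x'$ with $f(x')\le-\delta$. One direction is contained in the proof above. For the other, apply the property in $B$. Then $f(x)+f'(x;x'-x)\le-\delta+O(\delta^2)$, which gives case (a) of Lemma \ref{alternative}.

The hypothesis is not necessary for semiprojectivity. For projections with $p_1+\ldots+p_n\le1$ the universal algebra is $\mathbb C^{n+1}$, while the solution $(1,0,\ldots,0)$ in $\mathbb C$ is critical.
\end{remark}

We now consider restrictions on one element. Let $\Lambda\subset\mathbb C$ be a finite set, possibly empty, and let $R$ be the algebra of rational functions with no poles in $\mathbb C\setminus\Lambda$. Let $r_1,\ldots,r_m$ be nonconstant functions that generate $R$ as a unital algebra. For positive numbers $c_1,\ldots,c_m$, consider the relation
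\begin{equation}\label{rational}
\sigma(x)\cap\Lambda=\varnothing,\qquad\|r_j(x)\|\le c_j,\quad j=1,\ldots,m.
\end{equation}
The generation assumption ensures that $x$ and the resolvents $(x-\lambda)^{-1}$, $\lambda\in\Lambda$, are bounded. Put
$$\Omega=\{z\in\mathbb C\setminus\Lambda\;|\;|r_j(z)|\le c_j\text{ for all }j\}.$$
We use the following condition on the bounds.

\medskip

(R) {\it Let $J\subseteq\{1,\ldots,m\}$ be nonempty, and let $|\lambda_j|=c_j$ for $j\in J$. Then the vectors $(r_j'(z)/\lambda_j)_{j\in J}$, where $z$ runs over the points of $\Omega$ with $r_j(z)=\lambda_j$ for all $j\in J$, are nonzero multiples of one vector whose coordinates have negative real parts.}

\medskip

For example, consider $\|x\|\le C$, $\|p(x)\|\le\epsilon$, where the set $\{|p|\le\epsilon\}$ lies in the open disc of radius $C$. Then (R) says that $p$ has no critical value of modulus $\epsilon$.

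\begin{theorem}\label{Sard}
If {\rm(R)} holds, then the universal $C^*$-algebra of {\rm(\ref{rational})} is semiprojective. Condition {\rm(R)} holds for almost every $(c_1,\ldots,c_m)\in(0,\infty)^m$.
\end{theorem}

\begin{proof}
Introduce variables $x_\lambda$, $\lambda\in\Lambda$, and the equations $x_\lambda(x-\lambda)=(x-\lambda)x_\lambda=1$. They are stable, because an element whose image in $A/I$ is invertible is invertible in some $A/I_N$. The curve $x+ty$, together with its resolvents, defines a variation. For the first assertion we may rescale so that all $c_j=1$. Put $a_j=r_j(x)$ and $f=\diag(a_j^*a_j-1)$.

Suppose that $x$ is a critical solution and that $M=W^*(x)$ is a factor. Write $\xi=(\xi_j)$, and let $a_j'(y)$ be the derivative of $r_j(x+ty)$ at $t=0$. Condition (\ref{critical}) reads
\begin{equation}\label{critical1}
a_j^*a_j\xi_j=\xi_j,\qquad\sum_j\re\langle a_j'(y)\xi_j,a_j\xi_j\rangle=0\quad\text{for all }y\in M.
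\end{equation}

Take $y=[s,x]$ with $s=w^*w$ and $w\in M$. Then $a_j'(y)=[s,a_j]$, and
$$\langle a_j'(y)\xi_j,a_j\xi_j\rangle=\|wa_j\xi_j\|^2-\|w\xi_j\|^2.$$
So (\ref{balance}) holds. By Lemma \ref{commuting}, $a_j$ is a scalar $\lambda_j$ of modulus $1$ for each $j$ in the nonempty set $J=\{j\;|\;\xi_j\ne0\}$.

It follows that $\sigma(x)$ is a finite subset of $\Omega$ on which $r_j=\lambda_j$ for $j\in J$. By (R), these $r_j$ have nonzero derivatives on $\sigma(x)$. Hence, for $j\in J$, the function $r_j-\lambda_j$ is the product of $\prod_{z\in\sigma(x)}(t-z)$ and a rational function with no zeros or poles on $\sigma(x)$. Therefore $\prod_{z\in\sigma(x)}(x-z)=0$, and a rational function of $x$ depends only on its values on $\sigma(x)$.

Let $(\mu_j)_{j\in J}$ be the vector given by (R). By interpolation there is a polynomial $g$ with $g(z)r_j'(z)=\mu_j\lambda_j$ for all $z\in\sigma(x)$ and $j\in J$. For $y=g(x)$ we get
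$$a_j'(y)=r_j'(x)g(x)=\mu_j\lambda_j,\qquad j\in J.$$
Now (\ref{critical1}) gives $\sum_{j\in J}\re\mu_j\,\|\xi_j\|^2=0$, which is impossible. So Theorem \ref{regular} applies.

For the second assertion, we check (R) for each $J$ separately.

If $J=\{j\}$, it suffices that $c_j$ is not the modulus of a critical value of $r_j$. If $|J|\ge3$, then the image of $z\mapsto(|r_j(z)|)_{j\in J}$ is a null set. So for almost all bounds there are no points $z$ to consider.

Finally let $J=\{i,j\}$. By the classical Sard theorem, for almost all bounds the point $(\log c_i,\log c_j)$ is a regular value of $z\mapsto(\log|r_i(z)|,\log|r_j(z)|)$. Then, at each $z$ under consideration, the numbers $r_i'(z)/\lambda_i$ and $r_j'(z)/\lambda_j$ are linearly independent over $\mathbb R$. Hence some complex multiple of this pair has negative real parts.

The map $(r_i,r_j)$ takes values in an irreducible algebraic curve in $\mathbb C^2$, which has finitely many singular points. For almost all bounds $(\lambda_i,\lambda_j)$ is not one of them. Then all the vectors $(r_i'(z),r_j'(z))$ lie on the tangent line at $(\lambda_i,\lambda_j)$, so they are proportional.
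\end{proof}

The series in the next proof is Rota's \cite{Rota}, in the form for commuting families used in \cite{LSradius}.

\begin{cor}\label{liftable}
Let $\Lambda=\varnothing$. Suppose that {\rm(R)} holds and that the set $U=\{z\;|\;|r_j(z)|<c_j\text{ for all }j\}$ is nonempty and connected. Then the relation {\rm(\ref{rational})} is liftable.
\end{cor}

\begin{proof}
Let $B$ be the universal algebra. By Theorems \ref{regular} and \ref{Hanner}(ii), it suffices to join the generator $x$ to a scalar by a path of solutions in $B$.

First join $x$ to $x_0=\Phi_t(x)$, $t>0$, whose spectrum lies in $U$. By the maximum principle the bounded domain $U$ is simply connected. Let $g$ map it conformally onto the unit disc, and put
$$x_s=g^{-1}\big((1-s)g(x_0)\big),\qquad a_{j,s}=r_j(x_s)/c_j,\qquad0\le s\le1.$$
By the Cauchy integral formula, $\|a_{j,s}^n\|\le C\rho^n$ with $C$ and $\rho<1$ independent of $j$ and $s$. Hence
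$$S_s=\sum_{n_1,\ldots,n_m\ge0}\big(a_{1,s}^{n_1}\cdots a_{m,s}^{n_m}\big)^*\big(a_{1,s}^{n_1}\cdots a_{m,s}^{n_m}\big)$$
is continuous in $s$. It satisfies $S_s\ge1$ and $a_{j,s}^*S_sa_{j,s}\le S_s$. So $S_s^{1/2}x_sS_s^{-1/2}$ is a path of solutions, and it ends at a scalar.

Since the $a_{j,0}$ are contractions, each $S=(1-\theta)+\theta S_0$, $0\le\theta\le1$, also satisfies $a_{j,0}^*Sa_{j,0}\le S$. The solutions $S^{1/2}x_0S^{-1/2}$ join $x_0$ to the beginning of that path.
\end{proof}

Now we turn to several algebraic elements. Fix nonempty finite sets $\Lambda_1,\ldots,\Lambda_n\subset\mathbb R$ and consider the equations
\begin{equation}\label{spectra}
h_i=h_i^*,\qquad\prod_{\lambda\in\Lambda_i}(h_i-\lambda)=0,\qquad i=1,\ldots,n.
\end{equation}
They are stable, since finite-dimensional $C^*$-algebras are semiprojective. Let $\Sigma$ be the set of numbers $|\alpha|$ such that (\ref{spectra}) has a solution with $h_1+\ldots+h_n=\alpha1$ in a $C^*$-algebra with a tracial state.

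\begin{theorem}\label{sums}
For $c>0$, let $B_c$ be the universal $C^*$-algebra of {\rm(\ref{spectra})} together with $\|h_1+\ldots+h_n\|\le c$.

{\rm(i)} If $c\notin\Sigma$, then $B_c$ is semiprojective.

{\rm(ii)} If $c$ is the limit of a strictly decreasing sequence in $\Sigma$, then $B_c$ is not weakly semiprojective.

\noindent In particular, for all but countably many $c$, the algebra $B_c$ is semiprojective if and only if $c\notin\Sigma$.
\end{theorem}

\begin{proof}
(i) Put $h=\sum h_i$ and $f=\diag(h-c,-h-c)$. We use the variation that conjugates each $h_i$ by its own unitary.

Suppose that there is a critical solution. Let $M$ be the von Neumann algebra it generates, and write $\xi=(\xi_+,\xi_-)$. Then $h\xi_\pm=\pm c\,\xi_\pm$. If $\omega_\pm$ are the vector functionals of $\xi_\pm$ on $M$, the second condition in (\ref{critical}) says that $\omega=\omega_+-\omega_-$ satisfies
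$$\omega([y,h_i])=0\qquad\text{for all }y\in M,\quad i=1,\ldots,n.$$
The elements $a$ with $\omega(ya)=\omega(ay)$ for all $y$ form a weakly closed algebra. So $\omega$ is tracial.

The supports of $\omega_+$ and $\omega_-$ lie under orthogonal spectral projections of $h$. Hence $\omega_+-\omega_-$ is the Jordan decomposition of $\omega$. By its uniqueness, $\omega_+$ and $\omega_-$ are invariant under unitary conjugation, so they are traces. One of them is nonzero, and in its GNS representation $h=c$ or $h=-c$. Thus $c\in\Sigma$. Now (i) follows from Theorem \ref{regular}.

(ii) Take solutions $(h_i^{(k)})$ of (\ref{spectra}) in algebras $A_k$ with tracial states $\tau_k$, such that $\sum_ih_i^{(k)}=\alpha_k$, $|\alpha_k|>c$ and $|\alpha_k|\to c$. They define a $*$-homomorphism $B_c\to\prod A_k/\bigoplus A_k$.

A lift would give solutions $(\tilde h_i^{(k)})$ of (\ref{spectra}) with $\|\sum_i\tilde h_i^{(k)}\|\le c$ and $\|\tilde h_i^{(k)}-h_i^{(k)}\|\to0$. For large $k$, the corresponding spectral projections of $\tilde h_i^{(k)}$ and $h_i^{(k)}$ are close, hence equivalent. So $\tau_k(\sum_i\tilde h_i^{(k)})=\alpha_k$, which contradicts $|\alpha_k|>c$.

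Finally, a subset of $\mathbb R$ has only countably many points that are isolated from the right.
\end{proof}

For projections the set $\Sigma$ is known. Let $n\ge4$ and $\beta_n^\pm=(n\pm\sqrt{n^2-4n})/2$. Let $\Delta_n$ be the union of the orbits of $0$ and $1$ under $t\mapsto1+(n-1-t)^{-1}$; both orbits increase to $\beta_n^-$. Kruglyak, Rabanovich and Samoilenko \cite{KRS1} proved that $\alpha1$ is a sum of $n$ projections on a Hilbert space if and only if
$$\alpha\in\Delta_n\cup[\beta_n^-,\beta_n^+]\cup(n-\Delta_n).$$
They also proved that for rational $\alpha$ in this set the space can be taken finite-dimensional \cite{KRS2}. Every point of $[\beta_n^-,\beta_n^+]$ is the limit of a strictly decreasing sequence of such rational numbers. So Theorem \ref{sums} gives the following.

\begin{cor}\label{projections}
Let $n\ge4$ and $c>0$. The universal $C^*$-algebra generated by $n$ projections with $\|p_1+\ldots+p_n\|\le c$ is not weakly semiprojective if $\beta_n^-\le c\le\beta_n^+$. It is semiprojective for every other $c$ outside $\Delta_n\cup(n-\Delta_n)$.
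\end{cor}

We return to one algebraic element and allow an arbitrary family of restrictions. Theorem \ref{regular} does not apply directly, because the family may be infinite and some of its inequalities may never be strict. We first replace it by a compact family of inequalities that can all be made strict.

\begin{theorem}\label{algebraic}
Let $p$ be a nonzero polynomial, and let $\{(q_i,c_i)\}$ be any family of polynomials and nonnegative numbers. Suppose that the relation
\begin{equation}\label{family}
p(x)=0,\qquad\|q_i(x)\|\le c_i\quad\text{for all }i
\end{equation}
has solutions and that they are bounded. Then its universal $C^*$-algebra $B$ is semiprojective and residually finite-dimensional.

Moreover, there are projections $P_1,\ldots,P_d\in B$ with sum $1$ and with the following property: a $*$-homomorphism $\varphi$ from $B$ to a quotient lifts if and only if $\varphi(P_1),\ldots,\varphi(P_d)$ lift to projections with sum $1$.
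\end{theorem}

\begin{proof}
Let $b$ be the generator of $B$, and let $R\subseteq B$ be the finite-dimensional algebra of polynomials in $b$. The solutions of (\ref{family}) in $A$ are exactly the elements $\pi(b)$, where $\pi:R\to A$ is a contractive unital homomorphism.

{\it Step 1. A compact family of inequalities.}
Call $a$ accretive if $\re a\ge0$. A unital homomorphism $\pi$ on $R$ is contractive if and only if it preserves accretivity. In one direction, $a$ is accretive if and only if $\|e^{-ta}\|\le1$ for all $t\ge0$. In the other, use the identity
$$\re\,(1+a)(1-a)^{-1}=(1-a^*)^{-1}(1-a^*a)(1-a)^{-1}$$
for $a\in R$ with $\|a\|<1$ and for $\pi(a)$.

Let $e_1,\ldots,e_r$ be the minimal ones among the nonzero self-adjoint idempotents of $R$. Their sum is $1$. Fix a character $\chi^{(k)}$ of each $e_kR$, and put
$$Y_k=\{a\in e_kR\;|\;\re a\ge0,\ \|a\|=1,\ \im\chi^{(k)}(a)=0\}.$$
This set is compact. Every accretive element of $R$ is a sum of elements $ise_k+ta$ with $s\in\mathbb R$, $t\ge0$ and $a\in Y_k$. Hence $\pi$ is contractive if and only if, for all $k$,
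\begin{equation}\label{contractive}
\pi(e_k)\text{ is self-adjoint},\qquad\re\pi(a)\ge0\quad\text{for all }a\in Y_k.
\end{equation}

We claim that no $a\in Y_k$ has a point $i\beta$, $\beta\in\mathbb R$, in its spectrum in $e_kR$. Suppose it has. Accretivity gives $\|\epsilon(a+(\epsilon-i\beta)e_k)^{-1}\|\le1$ for $\epsilon>0$. So the resolvent has a simple pole at $i\beta$, and the Riesz idempotent there has norm at most $1$. This idempotent is therefore self-adjoint, and it equals $e_k$ by minimality. Thus $a=i\beta e_k$, which contradicts the definition of $Y_k$.

By compactness there is $\kappa>0$ such that $\re\chi(a)\ge2\kappa$ for all $k$, all $a\in Y_k$ and all characters $\chi$ of $e_kR$.

{\it Step 2. Making the inequalities strict.}
Write $b=\sum_{i=1}^d\lambda_ig_i+u$, where the $g_i$ are the spectral idempotents of $b$ and $u\in R$ is nilpotent. Let $\chi_i$ be the character of $R$ with $\chi_i(b)=\lambda_i$. For $0<\theta\le1$ put
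$$S=\sum_{i=1}^d\sum_{n\ge0}\theta^{-2n}(g_iu^n)^*(g_iu^n).$$
The sum is finite, and $S$ is positive and invertible. We have $Sg_i=g_i^*S$ and $u^*Su\le\theta^2S$. Thus the elements $P_i=S^{1/2}g_iS^{-1/2}$ are projections with sum $1$, and $w=S^{1/2}uS^{-1/2}$ has norm at most $\theta$. Each $e_k$ is a self-adjoint sum of some of the $g_i$, so it commutes with $S$.

For $0\le s\le1$, the element $\sum\lambda_iP_i+sw$ is annihilated by the minimal polynomial of $b$. Let $\rho_s:R\to B$ be the homomorphism sending $b$ to this element. Then $\rho_s(e_k)=e_k$. By Taylor's formula,
$$\Big\|\rho_s(a)-\sum_i\chi_i(a)P_i\Big\|\le C\theta\|a\|,\qquad a\in R,$$
with $C$ independent of $s$ and $\theta$. Fix $\theta$ with $C\theta\le\kappa$. Then
\begin{equation}\label{strict}
\re\rho_s(a)\ge\kappa e_k\qquad\text{for all }a\in Y_k.
\end{equation}

Note that $\rho_1(a)=S^{1/2}aS^{-1/2}$. For $0\le t\le1$ put $S_t=(1-t)+tS$ and $\pi_t(a)=S_t^{1/2}aS_t^{-1/2}$. Then $\pi_t(e_k)=e_k$, and for $a\in Y_k$
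$$S_t^{1/2}\big(\re\pi_t(a)\big)S_t^{1/2}=(1-t)\re a+tS^{1/2}\big(\re\rho_1(a)\big)S^{1/2}\ge t\kappa Se_k.$$
So for each $t>0$ there is $\delta_t>0$ with
\begin{equation}\label{strict2}
\re\pi_t(a)\ge\delta_te_k\qquad\text{for all }k\text{ and all }a\in Y_k.
\end{equation}
By (\ref{contractive}), all $\pi_t$ and $\rho_s$ are contractive, so they extend to endomorphisms of $B$. Let $\Phi_t$ be the extension of $\pi_t$. Then $\Phi_0$ is the identity.

{\it Step 3. Lifting.}
Let $t>0$ and $\varphi:B\to A/I$. Lift the $\varphi(e_k)$ to projections $E_k\in A/I_N$ with sum $1$. Polynomial equations in one variable are stable (\cite{Don}; see also \cite[Section 1]{Shulman}). So, after increasing $N$, we can lift $\varphi\pi_t(e_kb)$ to an element of $E_k(A/I_N)E_k$ that is annihilated by the minimal polynomial of $e_kb$ in $e_kR$. Together these elements define a homomorphism $\pi:R\to A/I_N$ that lifts $\varphi\pi_t$ and satisfies $\pi(e_k)=E_k$.

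By (\ref{strict2}) and $(*)$, applied in the corners, $\pi$ satisfies (\ref{contractive}) after a further increase of $N$. Hence $\Phi_t$ is semiprojective. By Theorem \ref{Hanner}(i), so is $B$.

The paths $\pi_t$ and $\rho_s$ join the identity of $B$ to the endomorphism $b\mapsto\sum\lambda_iP_i$. Let $\varphi$ map $B$ to a quotient, and suppose that the $\varphi(P_i)$ lift to projections $\tilde P_i$ with sum $1$. Then $\sum\lambda_i\tilde P_i$ solves (\ref{family}), because $|q(\lambda_i)|\le\|q(b)\|$ for all polynomials $q$. Thus $\varphi$ is homotopic to a $*$-homomorphism that lifts, and it lifts by Theorem \ref{Hanner}(ii). The converse is clear.

Residual finite-dimensionality now follows as in \cite{Shulman}. Represent $B$ faithfully on a separable Hilbert space $H$, and choose finite rank projections $F_n\uparrow1$ commuting with all $P_i$. The $*$-strongly convergent sequences in $\prod F_nB(H)F_n$ form a $C^*$-algebra, which the limit map sends onto $B(H)$. The sequences $(F_nP_i)_n$ are projections with sum $1$ that lift the $P_i$. Hence the representation lifts, and $B$ embeds in $\prod F_nB(H)F_n$.
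\end{proof}

\begin{theorem}\label{Calkin}
Let $T\in B(H)$, and suppose that $p(T)$ is compact for some nonzero polynomial $p$. Then there is a compact operator $K$ such that
$$\|q(T+K)\|=\|q(T)\|_e\qquad\text{for every polynomial }q.$$
\end{theorem}

\begin{proof}
We may assume that $H$ is infinite-dimensional. The image of $T$ in the Calkin algebra solves (\ref{family}) for the family of all pairs $(q,\|q(T)\|_e)$. Finitely many projections with sum $1$ in the Calkin algebra lift to projections with sum $1$ in $B(H)$. By Theorem \ref{algebraic}, the solution lifts to an operator $T+K$ with $\|q(T+K)\|\le\|q(T)\|_e$ for all $q$. The opposite inequality holds for every compact $K$.
\end{proof}

\end{document}
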